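# Nilpotent symplectic alternating algebras: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Summary.** Sorkatti and Traustason classified the nilpotent symplectic alternating algebras of dimension at most 10 over an arbitrary field. We give a short proof that is uniform in the characteristic. One lemma reduces the problem to a pair of bivectors in dimension at most 4, which we treat by row reduction and the Pfaffian. We also correct one isomorphism criterion over imperfect fields of characteristic 2.

## 1. Introduction

Fix any field $\mathbb F$. A *symplectic alternating algebra* (SAA) is a finite-dimensional space $L$ with a non-degenerate alternating form and an alternating bilinear product satisfying
$$(u\cdot v,w)=(v\cdot w,u).$$
Isomorphisms preserve both the form and the product. The algebra is *nilpotent* if the series $L^1=L$, $L^{k+1}=L^k\cdot L$ reaches $0$. Its *center* is $Z=\{z: z\cdot L=0\}$.

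### 1.1 Connection with earlier work

These algebras arose from powerful 2-Engel groups [4, 11], and their theory was begun in [12, 10]. The nilpotent ones of dimension at most 10 are classified in Sorkatti's thesis [6] and in her papers with Traustason [7, 8, 9]. That proof first develops a structure theory, including one for algebras of maximal class. It then treats about twenty cases, each with its own characteristic subspaces and changes of basis. We know of no other proof.

We take several ideas from [6]: the description by alternating ternary forms, nilpotent presentations, the pencil of forms for a center of dimension 4, the operator $\tau$ of Section 7.3, and the use of an invariant flag to compare parameters. The Pfaffian of a pencil is a classical invariant of nilpotent Lie algebras [5]; see [2, 3] for arbitrary fields. Removing a ternary form by changing an isotropic complement is familiar from $T^*$-extensions [1].

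What is added here is a single reduction for all cases (Lemma 3.1). It makes the structure theory unnecessary. The subdivision into types A, B and C, made twice in [6] and refined by characteristic, also disappears. Apart from elementary multilinear algebra we use only Witt's theorem: an isometry between subspaces of a symplectic space extends to the whole space.

### 1.2 An overview of this paper

A *symplectic basis* $e_1,f_1,\dots,e_n,f_n$ satisfies $(f_i,e_j)=\delta_{ij}$ and $(e_i,e_j)=(f_i,f_j)=0$. Identify $L$ with $L^*$ by $a\mapsto(a,\ )$. The alternating ternary form $(u\cdot v,w)$ then becomes a trivector $t\in\Lambda^3L$. Every trivector defines an SAA, and an isomorphism is an isometry carrying one trivector to the other.

Juxtaposition denotes the exterior product, and the algebra product always has a dot. We write $e_{ij}=e_ie_j$, and so on. In the notation of [6], $e_i=x_i$ and $f_i=-y_i$. The coefficients of $f_ie_{jk}$ and $e_{ijk}$ are thus $(x_i\cdot y_j,y_k)$ and $(y_i\cdot y_j,y_k)$.

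For binary quadratic forms, write $q\sim q'$ if $q'=\lambda\,q\circ h$ with $\lambda\in\mathbb F^*$ and $h\in SL_2(\mathbb F)$. Put
$$q_{\alpha,\beta}=Y^2+\alpha XY+\beta X^2.$$

**Theorem 1.1.** *A nilpotent SAA of dimension at most 10 is the orthogonal direct sum of an abelian SAA and an SAA $L_0$ with isotropic center, and $L_0$ is unique up to isomorphism. The non-zero possibilities for $L_0$ are exactly those below, where $r\in\mathbb F^*$ and $\alpha,\beta\in\mathbb F$.*

*Algebras in different rows are not isomorphic. Two algebras in one row are isomorphic if and only if $r'/r\in(\mathbb F^*)^k$ and $q_{\alpha',\beta'}\sim q_{\alpha,\beta}$, for whichever parameters the row has.*

| Algebra | $t$ | $k$ |
|---|---|---|
| $\mathcal P_6^{(3,1)}$ | $e_{123}$ | |
| $\mathcal P_8^{(3,2)}$ | $f_1e_{34}+e_{123}$ | |
| $\mathcal P_8^{(2,3)}(r)$ | $rf_2e_{34}+f_1e_{24}+e_{123}$ | 3 |
| $\mathcal P^{(5,1)}$ | $e_{123}+e_{145}$ | |
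| $\mathcal P^{(4,1)}$ | $f_1e_{35}+e_{145}+e_{234}$ | |
| $\mathcal S^{(4)}(\alpha,\beta)$ | $f_1(e_{23}+\alpha e_{34}+\beta e_{45})+e_1(e_{25}+e_{34})$ | |
| $\mathcal P^{(3,1)}$ | $f_2e_{45}+f_1e_{35}+e_{125}$ | |
| $\mathcal P^{(3,2)}$ | $f_2e_{45}+f_1e_{35}+e_{125}+e_{234}$ | |
| $\mathcal P^{(3,3)}$ | $f_2e_{45}+f_1e_{34}+e_{125}$ | |
| $\mathcal P^{(3,4)}$ | $f_2e_{45}+f_1e_{25}+e_{123}$ | |
| $\mathcal P^{(3,5)}$ | $f_2e_{45}+f_1(e_{25}+e_{34})+e_{123}$ | |
| $\mathcal S^{(3)}(r;\alpha,\beta)$ | $rf_2e_{45}+f_1(e_{24}+\alpha e_{34}-\beta e_{35})+e_1(e_{25}+e_{34})$ | 3 |
| $\mathcal P^{(2,1)}$ | $f_3e_{45}+f_2e_{35}+f_1e_{34}+e_{125}$ | |
| $\mathcal P^{(2,2)}(r)$ | $rf_3e_{45}+f_2e_{35}+f_1e_{34}+e_{123}$ | 4 |
| $\mathcal P^{(2,3)}$ | $f_3e_{45}+f_2e_{35}+f_1e_{25}+e_{124}$ | |
| $\mathcal P^{(2,4)}(r)$ | $rf_3e_{45}+f_2e_{35}+f_1(e_{25}+e_{34})+e_{124}$ | 11 |
| $\mathcal P^{(2,5)}(r)$ | $f_3e_{45}+rf_2e_{35}+f_1e_{25}+e_{123}$ | 3 |
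| $\mathcal P^{(2,6)}(r)$ | $f_3e_{45}+rf_2e_{35}+f_1(e_{25}+e_{34})+e_{123}$ | 12 |
| $\mathcal P^{(2,7)}$ | $f_3e_{45}+f_2e_{35}+f_1e_{24}+e_{123}$ | |

The names $\mathcal P$ are those of [6]. The subscript is the dimension, omitted when it is 10, and the first superscript is the dimension of the center.

Sections 2 and 3 set up the reduction, and Sections 4–8 prove the theorem. Section 9 shows that the two families $\mathcal S$ comprise the remaining seven entries in the list of [6].

## 2. Background material

For $w\in L$, let $t_w\in\Lambda^2L$ correspond to the form $(a,b)\mapsto(w\cdot a,b)$. The map $w\mapsto t_w$ is linear with kernel $Z$, and $g(t_w)=(gt)_{gw}$ for every isometry $g$. The space $w\cdot L$ is the smallest $U$ with $t_w\in\Lambda^2U$. The defining identity gives $Z=(L^2)^\perp$, so $t\in\Lambda^3(L^2)$.

In a symplectic basis, $t_{e_i}$ is the coefficient of $f_i$ in $t$, and $-t_{f_i}$ is the coefficient of $e_i$. Call $e_i$ and $f_i$ *partners*. A monomial $abc$ of $t$ contributes $\pm c$ to the product of the partners of $a$ and $b$.

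**Lemma 2.1.** *Every SAA is the orthogonal direct sum of an abelian SAA and an SAA $L_0$ with isotropic center. The algebra $L_0$ is unique up to isomorphism.*

*Proof.* Such decompositions are exactly $L=Z_0\oplus Z_0^\perp$, where $Z_0$ is a complement of $Z\cap Z^\perp$ in $Z$. By Witt's theorem, any two complements are related by an isometry of $L$ that fixes $Z^\perp=L^2$ pointwise. This isometry fixes $t$. ∎

**Lemma 2.2.** *Let $L$ be nilpotent of dimension $2n$, with isotropic center of dimension $n-m$. In a suitable symplectic basis, $Z=\langle e_{m+1},\dots,e_n\rangle$ and*
$$t\in\sum_{i=1}^m f_iA_i+\Lambda^3E,\qquad E=\langle e_1,\dots,e_n\rangle,\quad A_i\in\Lambda^2\langle e_{i+1},\dots,e_n\rangle .$$
*Conversely, every trivector of this form defines a nilpotent SAA.*

*Proof.* If $U$ is an ideal, so is $U^\perp$, because $(U^\perp\cdot L,U)=(L\cdot U,U^\perp)=0$. Suppose $U$ is an isotropic ideal of dimension less than $n$. Among $U^\perp$, $U^\perp\cdot L$, $(U^\perp\cdot L)\cdot L,\dots$, take the last term not contained in $U$, and pick $w\notin U$ in it. Then $w\cdot L\le U$, and $U+\mathbb Fw$ is an isotropic ideal.

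Starting from a basis of $Z$, this produces $e_m,\dots,e_1$ with $e_i\cdot L\le\langle e_{i+1},\dots,e_n\rangle$. Extend to a symplectic basis and put $A_i=t_{e_i}$. Then $t-\sum f_iA_i$ involves no $f_i$.

Conversely, order the basis as $f_n,\dots,f_1,e_1,\dots,e_n$. For each basis vector $w$, the bivector $t_w$ involves only later vectors, so $L$ is nilpotent. ∎

**Lemma 2.3.** *The algebras in the table are nilpotent and have isotropic centers of the stated dimensions.*

*Proof.* They have the form in Lemma 2.2. In each row $\mathcal P$, any two monomials share at most one basis vector. Hence $L^2$ is spanned by the basis vectors occurring in $t$, which are $e_1,\dots,e_n,f_1,\dots,f_m$. Now use $Z=(L^2)^\perp$.

In the rows $\mathcal S$ we have $f_1\cdot L=\langle e_2,\dots,e_5\rangle$, so $Z\le E+\mathbb Ff_1$. The bivectors $t_{f_1},t_{e_1},\dots,t_{e_m}$ are independent, so $Z=\langle e_{m+1},\dots,e_5\rangle$. ∎

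## 3. General theory

From now on $L\ne0$ is as in Lemma 2.2, with $n\le5$. In this section let $m\ge1$. Put $J=\langle e_2,\dots,e_n\rangle$ and write
$$t=f_1A+e_1B+\sum_{i=2}^m f_iA_i+C,\qquad A,B\in\Lambda^2J,\quad C\in\Lambda^3J. \tag{1}$$
The bivectors $A=t_{e_1}$, $B=-t_{f_1}$ and $A_2,\dots,A_m$ are linearly independent, since $w\mapsto t_w$ has kernel $Z$. In particular $n\ge4$ and $m\le n-2$. Define the subspaces
$$K=\langle A_2,\dots,A_m\rangle,\qquad R=ZA+ZB+JK\le\Lambda^3J.$$

**Lemma 3.1.** *Each of the following can be achieved by an isometry that leaves $A_2,\dots,A_m$ unchanged:*

1. *transforming the pair $(A,B)$ by any matrix in $SL_2(\mathbb F)$;*
2. *adding any elements of $K$ to $A$ and $B$, at the cost of changing $C$;*
3. *adding any element of $R$ to $C$, with no other change.*

*Proof.* For the first, change the symplectic basis of $\langle e_1,f_1\rangle$.

Put $A_j=0$ for $j>m$. For $j\ge2$, the isometry
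$$f_j\mapsto f_j+\lambda f_1+\mu e_1,\qquad f_1\mapsto f_1+\mu e_j,\qquad e_1\mapsto e_1-\lambda e_j$$
adds $\lambda A_j$ to $A$, adds $\mu A_j$ to $B$, and adds $e_j(\mu A-\lambda B)$ to $C$. Taking $j\le m$ gives the second statement. Taking $j>m$ lets us add any element of $ZA+ZB$ to $C$.

For a symmetric matrix $(s_{jk})_{j,k\ge2}$, the isometry $f_j\mapsto f_j+\sum_k s_{jk}e_k$ adds $\sum s_{jk}e_kA_j$ to $C$. We can therefore add multiples of $e_jA_j$ and of $e_kA_j+e_jA_k$. These span $JK$ when $m\le2$. When $m=3$, only $e_3A_2$ and $e_2A_3$ are in doubt. But $e_3A_2$ lies in $\Lambda^3\langle e_3,e_4,e_5\rangle=\mathbb Fe_3A_3$, so we obtain both. ∎

We call changes of the first kind *row operations*. **In all reductions we compute $A$ and $B$ modulo $K$, choose representatives, and then reduce $C$ modulo $R$.**

A change of the basis $e_2,\dots,e_n$ is always accompanied by the dual change of $f_2,\dots,f_n$. If it preserves $Z$ and is trivial on $J/Z$, then $f_2,\dots,f_m$ do not move.

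A *scaling* is a map $e_i\mapsto a_ie_i$, $f_i\mapsto a_i^{-1}f_i$. If each monomial in a list involves an index absent from the earlier ones, a scaling makes all their non-zero coefficients equal to 1.

For the isomorphism problem put $I=\langle e_3,\dots,e_n\rangle$ and $N=I^\perp$. Define $u,v\in I$ by
$$A\in e_2u+\Lambda^2I,\qquad B\in e_2v+\Lambda^2I.$$
We write two algebras $t,t'$ of the form (1) in the same basis, and mark the data of the second with primes.

**Lemma 3.2.** *Let $g$ be an isomorphism from $t$ to $t'$.*

1. *If $m\ge2$, then $g$ preserves $I$ and $N$, and $N\cdot N=\langle u,v\rangle$. The center of the algebra $N$ is $J$ if $u,v$ are independent, and is $E$ if $u=0\ne v$.*
2. *If $gJ=J$, then $gK=K'$, and $(A',B')$ is obtained from $(gA,gB)$ by a row operation modulo $K'$.*
3. *If $m=2$, $A_2=\rho\,uv$ and $A_2'=\rho'u'v'$, then $\rho/\rho'$ is a cube.*

*Proof.* (1) If $m=2$ then $I=Z$. If $m=3$ then $t_{e_3}$ spans $\Lambda^2Z$, so $I=\{w:t_w\in\Lambda^2Z\}$. In either case $g$ preserves $I$ and $N=E+\langle f_1,f_2\rangle$. Up to order, the only products of basis vectors of $N$ that can be non-zero are $e_1\cdot f_2=\pm u$ and $f_1\cdot f_2=\pm v$. This gives the other claims.

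(2) We have $K=\{t_w:w\in J\}$. Thus $w\mapsto t_w$ induces a map $J^\perp/J\to\Lambda^2J/K$ sending $e_1,-f_1$ to $A,B$. On the symplectic plane $J^\perp/J$, the map $g$ has determinant 1.

(3) Here $uv$ and $u'v'$ are non-zero, so $gJ=J$ by (1). Say $ge_2\in ae_2+Z$. Then $gA_2=t'_{ge_2}=aA_2'$, while (2) gives $u'v'=a^2g(uv)$. Hence $\rho=a^3\rho'$. ∎

## 4. Algebras of dimension $2n\le8$

If $m=0$, then $t\in\Lambda^3Z$. As $L^2=Z$, it lies in $\Lambda^3U$ for no proper subspace $U$ of $Z$. Trivectors in dimension at most 4 are decomposable, so $n=3$ and we may take $t=e_{123}$.

Otherwise $n=4$. Then $R$ is the whole line $\Lambda^3J$, so we may take $C=0$.

If $m=1$, the bivectors $A,B$ represent distinct planes in a 3-space. We may take $A=e_{34}$ and $B=e_{23}$.

If $m=2$, then $K=\Lambda^2Z$, so $A=e_2u$ and $B=e_2v$ with $u,v$ a basis of $Z$. Taking $e_4=u$ and $e_3=v$ gives $\mathcal P_8^{(2,3)}(r)$. The scaling $(1,a,a^{-1},a^{-1})$ replaces $r$ by $a^{-3}r$. Conversely, $r$ is invariant modulo cubes by Lemma 3.2(3). This proves the following.

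**Proposition 4.1.** *The non-zero nilpotent SAAs of dimension at most 8 with isotropic center are $\mathcal P_6^{(3,1)}$, $\mathcal P_8^{(3,2)}$ and $\mathcal P_8^{(2,3)}(r)$. The last family is classified by $r$ modulo cubes.*

In Sections 5–8 we have $n=5$.

## 5. Algebras with an isotropic center of dimension 5

Here $t\in\Lambda^3Z$ is determined by the alternating form $(a,b)\mapsto abt\in\Lambda^5Z$ on $Z$. This form has rank 0, 2 or 4. After choosing a basis adapted to it and scaling, $t$ is $0$, $e_{123}$ or $e_{123}+e_{145}$. Only the last has $L^2=Z$.

**Proposition 5.1.** *The only algebra in this case is $\mathcal P^{(5,1)}$.*

## 6. Algebras with an isotropic center of dimension 4

Here $J=Z$ and $K=0$. The Pfaffian of $p=\sum_{i<j}p_{ij}e_{ij}\in\Lambda^2J$ is
$$\operatorname{Pf}(p)=p_{23}p_{45}-p_{24}p_{35}+p_{25}p_{34}.$$
It vanishes exactly on the decomposable bivectors, and a change of basis multiplies it by a non-zero constant. Put
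$$q(X,Y)=\operatorname{Pf}(XA+YB).$$
Row operations act on $q$ by the substitutions in $SL_2(\mathbb F)$.

Suppose $q=0$. Then $A$, $B$ and $A+B$ are decomposable, so the planes of $A$ and $B$ meet in a line. Take $A=e_{35}$ and $B=e_{45}$. Modulo $R$ we have $C=ce_{234}$, and $c\ne0$ because $f_2\notin Z$. Scaling $e_2$ gives $\mathcal P^{(4,1)}$.

Suppose $q\ne0$. Then $q$ takes a non-zero value, so $q\sim q_{\alpha,\beta}$ for some $\alpha,\beta$. Fix *any* such pair. After a row operation, $q$ is a multiple of $q_{\alpha,\beta}$, and in particular $B$ is non-degenerate.

Regard $A,B$ as alternating forms on $J^*$ and write $A(w,w')=B(\tau w,w')$. As $A,B$ are independent, $\tau$ is not scalar. Choose $w_2$ such that $w_2$ and $w_4=-\tau w_2$ are independent. Then $B(w_2,w_4)=A(w_2,w_2)=0$. We can therefore extend to a basis with
$$B(w_2,w_5)=B(w_3,w_4)=1$$
and all other pairs $B$-orthogonal. Since $A(w_2,w)=B(w,w_4)$, we have $A(w_2,w_3)=1$ and $A(w_2,w_4)=A(w_2,w_5)=0$. Adding a multiple of $w_2$ to $w_5$ preserves these values and makes $A(w_3,w_5)=0$. In the dual basis,
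$$A=e_{23}+\alpha_1e_{34}+\beta_1e_{45},\qquad B=e_{25}+e_{34}.$$
The Pfaffian is now $q_{\alpha_1,\beta_1}$. It is still a multiple of $q_{\alpha,\beta}$, so $(\alpha_1,\beta_1)=(\alpha,\beta)$. Finally $ZB=\Lambda^3J$, so we may take $C=0$.

**Proposition 6.1.** *The algebras in this case are $\mathcal P^{(4,1)}$ and $\mathcal S^{(4)}(\alpha,\beta)$. They are classified by the class of $q$, which is that of $0$ and of $q_{\alpha,\beta}$ respectively.*

*Proof.* The reduction shows that the class of $q$ determines the algebra. By Lemma 3.2(2), the algebra determines the class of $q$. ∎

## 7. Algebras with an isotropic center of dimension 3

The bivector $A_2\in\Lambda^2Z$ is decomposable, so take $A_2=re_{45}$ and put $Q=\langle e_4,e_5\rangle$. Then $K=\mathbb Fe_{45}$ and $JK=\langle e_{245},e_{345}\rangle$. We keep the letter $r$ when a change of basis of $Q$ alters this coefficient.

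### 7.1 Algebras where $e_{23}$ occurs in $A$ or $B$

By a row operation, its coefficient is 0 in $A$ and 1 in $B$. Modulo $K$ we have $B=(e_2+p)(e_3+p')$ with $p,p'\in Q$, so we may take $B=e_{23}$. Then $R=\Lambda^3J$.

Write $A=e_2u+e_3\hat u$ with $u,\hat u\in Q$.

- If $u,\hat u$ are independent, we may take $A=e_{25}+e_{34}$.
- If $u\ne0$ and $\hat u=\lambda u$, take $e_2+\lambda e_3$ and $u$ as the new $e_2$ and $e_5$. Then $A=e_{25}$.
- If $u=0$, we may take $A=e_{34}$.

In each case the scaling $(1,r,r^{-1},r,r^{-1})$ makes $r=1$ and fixes the other terms. The first two cases are $\mathcal P^{(3,5)}$ and $\mathcal P^{(3,4)}$. The third becomes $\mathcal P^{(3,3)}$ after the permutation $(12)(35)$ of the indices and a scaling.

### 7.2 Algebras where $e_{23}$ does not occur and $u,v$ are dependent

When $e_{23}$ does not occur, we have
$$A=e_2u+e_3\hat u,\qquad B=e_2v+e_3\hat v,\qquad u,v,\hat u,\hat v\in Q. \tag{2}$$
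By a row operation $u=0$, and so $\hat u\ne0$. Also $v\ne0$, since otherwise $w\mapsto t_w$ would embed $\langle e_1,f_1,e_2,f_2\rangle$ in the 3-dimensional space $\Lambda^2Z$. Take $e_5=v$. Then $e_3B=-e_{235}$, so $C$ reduces to $ce_{234}$.

If $\hat u\notin\mathbb Fe_5$, take $e_4=\hat u$. Subtracting a multiple of $A$ from $B$ and adding a multiple of $e_3$ to $e_2$, we reach
$$t=rf_2e_{45}+f_1e_{34}+e_{125}+ce_{234}.$$
The isometry $f_1\mapsto f_1-ce_2$, $f_2\mapsto f_2-ce_1$ trades the last term for $-cre_{145}$. Then $e_2\mapsto e_2+cre_4$ removes that term, and a scaling gives $\mathcal P^{(3,3)}$.

If $\hat u\in\mathbb Fe_5$, rescale $e_3,e_4$ and add a multiple of $e_3$ to $e_2$ to reach
$$t=(f_1e_3+f_2e_4+e_{12})e_5+(\lambda e_1+ce_2)e_{34}.$$
Let $SL_2(\mathbb F)$ act in the same way on $(e_1,e_2)$ and $(e_3,e_4)$, and dually on the $f_i$. This fixes the first summand and $e_{34}$. It moves $\lambda e_1+ce_2$ to $0$ or $e_2$, giving $\mathcal P^{(3,1)}$ or $\mathcal P^{(3,2)}$.

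### 7.3 Algebras where $e_{23}$ does not occur and $u,v$ are independent

We again have (2). Now $e_3A$, $e_3B$ and $JK$ span $\Lambda^3J$, so $C$ can always be removed. Define $r$ by $A_2=r\,uv$. Row operations do not change it.

Put $q=\operatorname{Pf}(XA+YB)$. As $e_{23}$ does not occur, this depends only on $A,B$ modulo $K$. Define $\tau:Q\to Q$ by $\tau u=\hat u$ and $\tau v=\hat v$. Then
$$XA+YB=e_2w+e_3\,\tau w,\qquad w=Xu+Yv,$$
whose Pfaffian vanishes exactly when $w,\tau w$ are dependent. If $q=0$, then $\tau$ is a scalar $\lambda$. Taking $e_2+\lambda e_3$ as the new $e_2$ and removing $C$ leaves a trivector without $e_3$. This makes $f_3$ central, a contradiction.

So $q\neq0$. Fix any $q_{\alpha,\beta}\sim q$, and make $q$ a multiple of it by a row operation. Then $\operatorname{Pf}(B)\ne0$, so $\hat v=\mu u+\lambda v$ with $\mu\ne0$. Take $e_2+\lambda e_3,\ \mu e_3,\ u,\ v$ as the new $e_2,\dots,e_5$. We obtain
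$$A_2=re_{45},\qquad A=e_{24}+\alpha_1e_{34}-\beta_1e_{35},\qquad B=e_{25}+e_{34}.$$
The Pfaffian is $q_{\alpha_1,\beta_1}$, so $(\alpha_1,\beta_1)=(\alpha,\beta)$ as before. The algebra is $\mathcal S^{(3)}(r;\alpha,\beta)$.

**Proposition 7.1.** *The algebras with an isotropic center of dimension 3 fall into the six distinct types $\mathcal P^{(3,1)},\dots,\mathcal P^{(3,5)}$ and $\mathcal S^{(3)}(r;\alpha,\beta)$. The last family is classified by $r$ modulo cubes and the class of $q_{\alpha,\beta}$.*

*Proof.* We use Lemma 3.2(1), with $N=L^2$. For the first three types, $N\cdot N=\mathbb Fe_5$ and $L^3=E$. The element $te_5$ is respectively zero, non-zero in $\Lambda^4E$, and outside $\Lambda^4E$. This separates them.

For the other types $N\cdot N$ is a plane, so isomorphisms preserve $J$ and $Q=J\cdot L$. The plane is $Q$ for $\mathcal S^{(3)}$. For $\mathcal P^{(3,4)}$ and $\mathcal P^{(3,5)}$ it meets $Q$ in $\mathbb Fe_5$, and $te_5$ is $e_{12}e_{35}$ and $(e_{12}-f_1e_4)e_{35}$ respectively. Only the former is decomposable.

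Within $\mathcal S^{(3)}$, the reduction replaces $q_{\alpha,\beta}$ by any equivalent $q_{\alpha',\beta'}$ without changing $r$. The scaling $(1,a,a,a^{-1},a^{-1})$ multiplies $r$ by $a^{-3}$ and fixes $\alpha,\beta$. So the stated conditions are sufficient. They are necessary by Lemma 3.2(2) and (3). ∎

## 8. Algebras with an isotropic center of dimension 2

Here $A_3$ spans $\Lambda^2Z$, and $A_2\in e_3z+\Lambda^2Z$ with $0\ne z\in Z$. Take $e_5=z$, choose $e_4$ with $A_3=e_{45}$, and add a multiple of $e_4$ to $e_3$. Then
$$t=f_3e_{45}+f_2e_{35}+f_1A+e_1B+C.$$
The space $\Lambda^2J/K$ has the ordered basis
$$e_{23},\quad e_{24},\quad e_{25},\quad e_{34}. \tag{3}$$
The *leading monomial* of a non-zero element is the first of these that occurs in it.

### 8.1 The monomials

The following substitutions fix $f_3e_{45}+f_2e_{35}$. Only $\sigma_2$ moves any of $f_1,f_2,f_3$, and it does so by $f_3\mapsto f_3-cf_2$. The last column lists the elements of (3) that move modulo $K$.

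| | Substitution | Effect modulo $K$ |
|---|---|---|
| $\sigma_1$ | $e_4\mapsto e_4+ce_5$ | $e_{24}\mapsto e_{24}+ce_{25}$ |
| $\sigma_2$ | $e_2\mapsto e_2+ce_3,\ e_3\mapsto e_3+ce_4$ | $e_{23}\mapsto e_{23}+ce_{24}+c^2e_{34},\ \ e_{24}\mapsto e_{24}+ce_{34}$ |
| $\sigma_3$ | $e_3\mapsto e_3+ce_5$ | $e_{23}\mapsto e_{23}+ce_{25}$ |
| $\sigma_4$ | $e_2\mapsto e_2+ce_4$ | $e_{23}\mapsto e_{23}-ce_{34}$ |

By a row operation, the leading monomial of $B$ precedes that of $A$. Now proceed as follows.

- If $A$ or $B$ leads with $e_{24}$, remove its other terms by $\sigma_1$ and $\sigma_2$.
- If $B$ leads with $e_{23}$, remove its $e_{24}$ term by a row operation when $A\in\mathbb Fe_{24}$, and by $\sigma_2$ otherwise. Remove its last two terms by $\sigma_3$ and $\sigma_4$. None of these steps moves $A$.
- If $B$ leads with $e_{25}$, remove its $e_{34}$ term by a row operation.

So $B$ has one term, and $A$ has one term or is a combination of $e_{25}$ and $e_{34}$.

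Since $JK=\langle e_{235},e_{245},e_{345}\rangle$, we may take $C\in\mathbb Fe_{234}$. This term can also be removed.

- If $B\in\mathbb Fe_{23}$, then $e_{234}\in ZB$.
- If $B\in\mathbb Fe_{24}$, a suitable isometry $e_1\mapsto e_1+\mu e_3$, $f_3\mapsto f_3-\mu f_1$ removes $C$ and adds $-\mu e_{45}$ to $A$. Cancel this by $\sigma_4$ if $A$ involves $e_{25}$, and by $\sigma_3$ otherwise. Both fix $B$ exactly.
- If $B\in\mathbb Fe_{25}$, then $A\in\mathbb Fe_{34}$. A suitable isometry $f_1\mapsto f_1+\mu e_2$, $f_2\mapsto f_2+\mu e_1$ removes $C$ and adds $\mu e_{35}$ to $B$. Cancel this by $\sigma_2$, which fixes $A$ exactly.

The permutation $(12)(45)$ turns the case $A\in\mathbb Fe_{34}$, $B\in\mathbb Fe_{24}$ into the case $A\in\mathbb Fe_{34}$, $B\in\mathbb Fe_{25}$. Seven possibilities remain, and they have exactly the monomials of $\mathcal P^{(2,1)},\dots,\mathcal P^{(2,7)}$.

### 8.2 The coefficients

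In each row below, a scaling makes the coefficients of the three listed monomials equal to 1. The scalings that keep them equal to 1 have $a_1=a$ and $a_2=b$ arbitrary, with $a_3,a_4,a_5$ as shown.

| Type | Normalized monomials | $a_3,\ a_4,\ a_5$ | Factors on the other monomials |
|---|---|---|---|
| (2,1) | $e_{125},\ f_2e_{35},\ f_1e_{34}$ | $ab^2,\ b^{-2},\ (ab)^{-1}$ | $f_3e_{45}:\ a^{-2}b^{-5}$ |
| (2,2) | $e_{123},\ f_2e_{35},\ f_1e_{34}$ | $(ab)^{-1},\ a^2b,\ ab^2$ | $f_3e_{45}:\ (ab)^4$ |
| (2,3), (2,4) | $e_{124},\ f_1e_{25},\ f_2e_{35}$ | $a^{-1}b^2,\ (ab)^{-1},\ ab^{-1}$ | $f_3e_{45}:\ ab^{-4}$; $\ f_1e_{34}:\ a^{-3}b$ |
| (2,5), (2,6) | $e_{123},\ f_1e_{25},\ f_3e_{45}$ | $(ab)^{-1},\ a^{-2},\ ab^{-1}$ | $f_2e_{35}:\ b^{-3}$; $\ f_1e_{34}:\ a^{-4}b^{-1}$ |
| (2,7) | $e_{123},\ f_1e_{24},\ f_2e_{35}$ | $(ab)^{-1},\ ab^{-1},\ ab^2$ | $f_3e_{45}:\ a^3b^2$ |

In types (2,1), (2,3) and (2,7), the factor on the one remaining monomial has coprime exponents, so its coefficient can be made 1. In types (2,2) and (2,5), the remaining coefficient changes by exactly the fourth powers and the cubes respectively.

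In types (2,4) and (2,6), first use $b$ to make the coefficient of $f_1e_{34}$ equal to 1. Keeping it so requires $b=a^3$ and $b=a^{-4}$ respectively. The last factor is then $a^{-11}$ and $a^{12}$ respectively.

**Proposition 8.1.** *The algebras with an isotropic center of dimension 2 fall into the seven distinct types $\mathcal P^{(2,1)},\dots,\mathcal P^{(2,7)}$. Types (2,2), (2,4), (2,5) and (2,6) are classified by $r$ modulo 4th, 11th, 3rd and 12th powers respectively.*

*Proof.* Only necessity remains. The space $N\cdot N$ is a central line in type (2,1), a non-central line in type (2,2), and a plane otherwise. So type (2,1) is distinct from the rest. Let $g$ be an isomorphism between two of the other listed trivectors $t,t'$. By Section 8.2, it suffices to find a scaling that carries $t$ to $t'$.

We may assume $gJ=J$. If $N\cdot N$ is a plane, this follows from Lemma 3.2(1). In type (2,2), that lemma gives $I<gJ<E$, and
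$$t'=r'f_3e_{45}+e_3(e_{12}-f_1e_4-f_2e_5).$$
Let $SL_2(\mathbb F)$ act in the same way on $(e_1,e_2)$ and $(e_4,e_5)$, and dually on the $f_i$. This fixes $t'$ and is transitive on the lines of $E/I$. Composing $g$ with one of these automorphisms gives $gJ=J$.

Now $g$ preserves $K=\langle e_{35},e_{45}\rangle$, hence $\mathbb Fe_5=\{w:wK=0\}$. It therefore preserves the flag $\mathbb Fe_5<Z<I<J$. Let $a_2,\dots,a_5$ be its diagonal entries on $J$. In the basis (3), $g$ is triangular with diagonal entries $a_ia_j$, and it has $e_{25}$ and $e_{34}$ as eigenvectors. In particular it preserves leading monomials.

In both algebras $B$ leads before $A$. Lemma 3.2(2) thus gives
$$A'\equiv a_1^{-1}gA,\qquad B'\equiv a_1\,gB+\mu\,gA\pmod K$$
for some $a_1\ne0$ and $\mu$. From $gA_i=t'_{ge_i}$ we also get
$$gA_3=a_3A_3',\qquad gA_2\in a_2A_2'+\mathbb Fe_{45}.$$
Each of $B,A_2,A_3$ and their primed versions has one term. Each of $A,A'$ has one term or lies in $\langle e_{25},e_{34}\rangle$. Comparing coefficients in the four relations shows that the scaling $(a_1,\dots,a_5)$ carries $t$ to $t'$. ∎

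Lemmas 2.1–2.3 and Propositions 4.1–8.1 prove Theorem 1.1.

## 9. Further analysis of the two families and some examples

A non-zero reducible binary form is equivalent to exactly one of $q_{1,0}\sim XY$ and $q_{0,0}=Y^2$. The remaining algebras of [6] correspond to ours as follows.

- $\mathcal P^{(4,2)}=f_1e_{23}+e_{145}$ has $q=XY$, so it is isomorphic to $\mathcal S^{(4)}(1,0)$.
- $\mathcal P^{(4,3)}=f_1e_{23}+e_{124}+e_{135}$ has $q=-Y^2$, so it is isomorphic to $\mathcal S^{(4)}(0,0)$.
- $\mathcal P^{(3,6)}(r)=rf_2e_{45}+f_1e_{24}+e_{125}+e_{135}$ has $q=-XY$, so it is isomorphic to $\mathcal S^{(3)}(r;1,0)$.
- $\mathcal P^{(3,7)}(r)=\mathcal S^{(3)}(r;0,0)$.
- The irreducible forms give $\mathcal P^{(4,4)}(\alpha,\beta)=\mathcal S^{(4)}(\alpha,\beta)$, $\ \mathcal P^{(3,8)}(r,s)=\mathcal S^{(3)}(r;0,-s)$ and $\mathcal P^{(3,9)}(\gamma,r,s)=\mathcal S^{(3)}(\gamma;r,-s)$.

For irreducible forms the equivalence can be made explicit.

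**Proposition 9.1.** *Let $q_{\alpha,\beta}$ be irreducible, and let $G$ be the group of its non-zero values. Then $q_{\alpha',\beta'}\sim q_{\alpha,\beta}$ if and only if*
$$\alpha'=\frac{\alpha}{\nu}+2c,\qquad \beta'=\frac{\beta}{\nu^2}+\frac{c\alpha}{\nu}+c^2$$
*for some $\nu\in G$ and $c\in\mathbb F$.*

*Proof.* Let $\theta^2-\alpha\theta+\beta=0$, and let $\operatorname{Nm}$ be the norm of $\mathbb F(\theta)$ over $\mathbb F$. Then $q_{\alpha,\beta}=\operatorname{Nm}(X\theta+Y)$. The equivalent forms with $Y^2$-coefficient 1 are
$$\operatorname{Nm}(Xw+Yz)/\operatorname{Nm}(z)=\operatorname{Nm}(Xw/z+Y),$$
where $(w,z)$ has determinant 1 relative to $(\theta,1)$. Multiplication by $z$ has determinant $\nu=\operatorname{Nm}(z)$. So the condition on $(w,z)$ says that $w/z=\theta/\nu+c$ with $c\in\mathbb F$. Expanding the norm gives the formulas. ∎

There are three special cases.

1. In characteristic other than 2 we can arrange $\alpha=\alpha'=0$. The condition is then $\beta/\beta'\in\{\nu^2:\nu\in G\}$.
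2. In characteristic 2 with $\alpha\ne0$, the conditions are $\alpha'/\alpha\in G$ and $\beta'-(\alpha'/\alpha)^2\beta\in\{c^2+\alpha'c:c\in\mathbb F\}$.
3. In characteristic 2 with $\alpha=0$, the conditions are $\alpha'=0$ and $\beta'=\beta/\nu^2+c^2$ for some $\nu\in G$, $c\in\mathbb F$.

**Remark 9.2.** The first two are the criteria of [6]. The third arises only over imperfect fields. It is stated in [6, §6.2.4 and §7.3.3] without the term $c^2$, but that term is needed. Over $\mathrm{GF}(2)(s)$, the substitution $Y\mapsto Y+X$ takes $q_{0,s}$ to $q_{0,s+1}$. Hence $\mathcal P^{(3,8)}(r,s)\cong\mathcal P^{(3,8)}(r,s+1)$, although $s/(s+1)$ is not a square. The general criterion for $\mathcal P^{(4,4)}$ in [6, §6.2.3] is $q_{\alpha',\beta'}\sim q_{\alpha,\beta}$ written in coordinates, and needs no change.

**Examples.** Let $h$ be the number of classes of non-zero binary quadratic forms, and let $c_k=|\mathbb F^*/(\mathbb F^*)^k|$. By Theorem 1.1, the number of nilpotent SAAs of dimension 10, including the abelian one, is
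$$13+h+(h+2)c_3+c_4+c_{11}+c_{12}.$$

(1) Over an algebraically closed field, $h=2$ and every $c_k=1$. There are 22 algebras, as in [6].

(2) A finite field has one quadratic extension, and its norm is surjective. Proposition 9.1 then gives $h=3$. Over $\mathrm{GF}(3)$ there are thus 26 algebras. This agrees with the list in [6]; the total of 25 quoted there is the number of non-abelian ones.
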